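\documentclass[aps,11pt,pre,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Large deviations at all speeds for additive functionals\\ of Brownian motion with resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
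The large deviation principle for additive functionals of reset Brownian motion determines log-probabilities at time $T$ up to $o(T)$, and gives no decay rate where its rate function vanishes. We replace it by finite-time estimates with a logarithmic error. (1) For every locally integrable integrand and every threshold, we compute the tail probability up to a polynomial factor, with an absolute exponent, from the solutions of one Sturm--Liouville equation. For integrands of polynomial growth this yields a variational formula that governs all Borel sets at all speeds. (2) For the area and the absolute area, we determine the density up to a polynomial factor on the whole half-line above the mean. This answers two questions of den Hollander, Majumdar, Meylahn and Touchette.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W_t)_{t\ge0}$ be a standard Brownian motion (BM), let $t_1<t_2<\cdots$ be the points of an independent Poisson process of rate $r$, and put $t_0=0$. \emph{Reset Brownian motion} (rBM) is the process $W^r_t=W_t-W_{t_i}$, $t\in[t_i,t_{i+1})$. It was introduced as a model of intermittent search \cite{EM}; see \cite{EMS} for a review. We write $\PP_r$ for its law and $\PP_0$ for the law without resetting. Our subject is the distribution of
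\begin{equation}
F_T=\int_0^T f(W^r_t)\,\ddd t,\qquad f\in L^1_{\rm loc}(\R).
\end{equation}
Local integrability is what makes $F_T$ well defined.

Following work of Meylahn, Sabhapandit and Touchette on generating functions \cite{MST}, den Hollander, Majumdar, Meylahn and Touchette \cite{HMMT} derived a large deviation principle (LDP) for $T^{-1}F_T$ with speed $T$, together with a variational formula for its rate function $\chi_r$. They assumed that the reset-free functional has exponential moments. Zamparo \cite{Z22}, using his theory of renewal-reward processes \cite{Z23}, proved a full LDP with speed $T$ for general resetting mechanisms, under a condition on the last reset period.

For unbounded $f$ the speed $T$ is often the wrong one. It was found in \cite{HMMT} that $\chi_r$ vanishes above the mean for the absolute area, $f(y)=|y|$, and everywhere for the area, $f(y)=y$. The true decay of both densities was left open \cite[Secs.~V--VI]{HMMT}. Smith and Majumdar \cite{SM} then obtained anomalous rate functions for the area by a non-rigorous saddle-point analysis, and suggested a similar picture for the absolute area. The mechanism is the one known for sums of independent variables with stretched exponential tails \cite{Nagaev,BKLP}. Logarithmic asymptotics with sublinear speed have been proved for a class of Langevin diffusions \cite{BBLZ}, and the first two moments of the absolute area have been computed for more general reset processes \cite{MC}.

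Our aim is a result in which neither the speed nor the scale is chosen in advance, and which needs no assumption on $f$. We show that the Chernoff bound becomes sharp up to a polynomial factor once it is applied separately for each value of the range of the path and of two further positions. Restricting the range before tilting is an analogue of the truncation method for heavy-tailed sums \cite{Nagaev}. The main work is the lower bound, which has to be uniform in $f$.

The general results are stated in Sec.~\ref{sec:thms} and proved in Secs.~\ref{sec:tilt}--\ref{sec:proofs}. Section~\ref{sec:area} treats the area and the absolute area.

\section{Two theorems}
\label{sec:thms}

By Brownian scaling, the parameters $(r,T,f)$ and $(1,rT,r^{-1}f(\cdot/\sqrt r))$ give the same law for the functional. We therefore take $r=1$ and write $\PP=\PP_1$.

For $\xi=(k,s)\in\R^2$ put $V=1+s-kf$, and define $w$ and $\Delta$ by
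\begin{equation}
\tfrac12\partial_z^2w(y,z)=V(z)w(y,z),\quad w(y,y)=0,\quad \partial_zw(y,y)=1,
\qquad \Delta(y,z)=\frac{w(y,z)}{z-y}.
\end{equation}
We add a subscript $\xi$ when needed. Let $a<0<b$ and $L=b-a$. By Sturm's theory, $w(a,\cdot)>0$ on $(a,b]$ if and only if the form $\cE_\xi(\varphi)=\int(\frac12|\varphi'|^2+V|\varphi|^2)$ is positive definite on $H^1_0(a,b)$. In that case set
\begin{equation}
\begin{gathered}
h_a(y)=\frac{w(y,b)}{w(a,b)},\qquad h_b(y)=\frac{w(a,y)}{w(a,b)},\\
G(y,z)=\frac{2w(a,y\wedge z)\,w(y\vee z,b)}{w(a,b)},\qquad g=\int_a^bG(0,y)\,\ddd y.
\end{gathered}
\end{equation}
Here $G$ is the Dirichlet Green function. If $\tau$ is an independent standard exponential time, then the Feynman--Kac formula gives
\begin{equation}
\label{eq:FK}
g=\EE_0\big[\eee^{kF_\tau-s\tau};\ W_t\in(a,b)\ \forall\,t\le\tau\big].
\end{equation}
Let $D_{ab}$ be the set of $\xi$ for which $\cE_\xi$ is positive definite and $g<1$. This set is open and convex, contains $0$, and shrinks as $(a,b)$ grows.

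A \emph{skeleton} is a quadruple $\omega=(a,b,y,z)$ with $a<0<b$ and $y,z\in(a,b)$. Define
\begin{equation}
\label{eq:Z}
\begin{gathered}
\ddd\omega=\ddd a\,\ddd b\,\big[\ddd y\,\ddd z+\delta_0(\ddd y)\,\ddd z+\ddd y\,\delta_0(\ddd z)\big],\\
Z_\omega(\xi)=\frac{2h_a(y)h_b(z)}{w(a,b)(1-g)^2}\times
\begin{cases}2G(0,0)/(1-g),&yz\ne0,\\ 1,&yz=0,\end{cases}
\qquad \xi\in D_{ab},
\end{gathered}
\end{equation}
and $Z_\omega=\infty$ outside $D_{ab}$. One should think of $a$ and $b$ as the minimum and the maximum of the path, and of $y$ and $z$ as the final positions of the reset periods in which they occur. The case $yz=0$ stands for a single period that contains both.

For a closed interval $\cA$ of length $|\cA|\le\infty$, put $m_\cA(k)=\inf_{x\in\cA}kx$ and
\begin{equation}
\label{eq:R}
R_T(\cA)=\int\rho_\omega\,\ddd\omega,\qquad
\rho_\omega=\inf_{(k,s)\in D_{ab}}\eee^{sT-m_\cA(k)}Z_\omega(k,s).
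\end{equation}

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $f\in L^1_{\rm loc}(\R)$, let $T\ge1$, and let $\cA$ be a closed half-line. With $N=2+T+|\log R_T(\cA)|$,
\begin{equation}
N^{-C}R_T(\cA)\le\PP(F_T\in\cA)\le N^{C}R_T(\cA).
\end{equation}
The same holds for every closed interval of positive length, with the lower bound multiplied by $\min\{1,|\cA|/\|f\|_{L^1(-CN,CN)}\}$. If $R_T(\cA)=0$, then the probability is zero.
\end{theorem}

The order of the integral and the infimum in \eqref{eq:R} is essential. Reversing it gives the usual Chernoff bound, which is trivial for the upper tail of the absolute area.

When $f$ grows at most polynomially, the formula simplifies. Define
\begin{equation}
\label{eq:I}
I_T(x)=\inf_{a<0<b}I_T^{ab}(x),\qquad
I_T^{ab}(x)=\sup_{(k,s)\in D_{ab}}\big\{kx-sT+\log\Delta(a,b)\big\}.
\end{equation}
The constraint $g<1$ accounts for the ordinary reset periods, and $\log\Delta(a,b)$ for one crossing of the range.

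\begin{theorem}
\label{thm:var}
Suppose that $|f(y)|\le\gamma(1+|y|)^\gamma$. There is a constant $C=C(\gamma)$ such that the following hold for all $T\ge1$, $\delta\in(0,1]$ and $I\in[0,\infty)$, with $N=(2+T+I)/\delta$.
\begin{itemize}
\item[(1)] If $I_T\ge I$ on the closed $\delta$-neighbourhood of a Borel set $\cB$, then $\PP(F_T\in\cB)\le N^C\eee^{-I}$.
\item[(2)] If $I_T(x)\le I$, then $\PP(|F_T-x|\le\delta)\ge N^{-C}\eee^{-I}$.
\item[(3)] If $\max_\pm I_T^{ab}(x\pm\delta)\le I$ for some $a,b$, then $\PP(|F_T-x|\le h)\ge hN^{-C}\eee^{-I}$ for all $h\in(0,1]$.
\end{itemize}
\end{theorem}

\begin{remark}
Take any centring $x_T$, any scale $c_T\ge1$ and any speed $v_T\gg\log T$. Parts (1)--(2) with $\delta=1/T$, applied to small intervals, show that $(F_T-x_T)/c_T$ satisfies the weak LDP with speed $v_T$ and rate function $\chi$ if and only if $v_T^{-1}I_T(x_T+c_T\,\cdot\,)$ $\Gamma$-converges to $\chi$. The setting of \cite{HMMT} is $x_T=0$, $c_T=v_T=T$.
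\end{remark}

\begin{remark}
A power of $T$ is needed in (1), because $I_T(0)\ge\frac12\log T-C$ when $f=0$. Indeed, if $L\ge\frac12\log T$, take $\xi=0$ in \eqref{eq:I}. Otherwise $1-g_0\ge\eee^{-\sqrt2L}\ge T^{-1/\sqrt2}$, so that for large $T$ we may take $\xi=(0,-T^{-3/4})$.
\end{remark}

\section{Three properties of the tilted measures}
\label{sec:tilt}

In this section $c,C>0$ are absolute constants that may change from line to line. We assume that
\begin{equation}
\label{eq:nondeg}
f\text{ is not a.e.\ constant on any neighbourhood of }0.
\end{equation}
This assumption is removed in Sec.~\ref{sec:proofs}. For $v=(u,t)$ we write $\la\xi,v\ra=ku-st$.

\subsection{Decomposition into independent parts}

Given $\omega$ and $\xi\in D_{ab}$, we introduce three kinds of random vectors in $\R\times[0,\infty)$. We write $P$ and $E$ for the associated probability and expectation.

\emph{The crossing vector.} Let $\psi_1,\psi_2,\psi_3$ be independent centred circular complex Gaussian fields on $(a,y)$, $(a,b)$, $(z,b)$, whose covariances are the Green functions of these intervals. Put
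\begin{equation}
X=\sum_{i=1}^3\Big(\int f|\psi_i|^2,\int|\psi_i|^2\Big).
\end{equation}
On the direct sum of the three $H_0^1$-spaces, with inner product $\cE_\xi$, the form $\cE_\xi-\cE_{\xi+\eta}$ is represented by a trace-class operator $A_\eta$ that is linear in $\eta$. Let $\alpha_j(\eta)$ be its eigenvalues. Then $\la\eta,X\ra=\sum_j\alpha_j(\eta)E_j$ with independent standard exponentials $E_j$. Set
\begin{equation}
\alpha(\eta)=\sup_j\alpha_j(\eta),\qquad \|\eta\|^2=\sum_j\alpha_j(\eta)^2=\mathrm{Var}\la\eta,X\ra.
\end{equation}
By \eqref{eq:nondeg}, $\|\cdot\|$ is a Euclidean norm and the law of $X$ charges no line. The function $\alpha$ is sublinear, and $0\le\alpha\le\|\cdot\|$. We have $\alpha(\eta)<1$ exactly when $\cE_{\xi+\eta}$ is positive definite on $(a,b)$. In that case the Gelfand--Yaglom formula \cite{GY} gives
\begin{equation}
\label{eq:cross}
E\eee^{\la\eta,X\ra}=\prod_j\frac1{1-\alpha_j(\eta)}
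=\frac{w_\xi(a,y)\,w_\xi(a,b)\,w_\xi(z,b)}{w_{\xi+\eta}(a,y)\,w_{\xi+\eta}(a,b)\,w_{\xi+\eta}(z,b)},
\end{equation}
and otherwise the expectation is infinite. (The formula holds for integrable potentials: on each interval, the logarithms of both sides have variation $-\int G(u,u)\,\delta V(u)\,\ddd u$.)

\emph{Loop vectors.} Start BM at $u\in(a,b)$, kill it at $a$ and $b$, and run it until its local time at $u$ equals $l$. By the strong Markov property, the expectation of $\exp(-\int V(W_t)\,\ddd t)$ is exponential in $l$. Its integral over $l$ is $G(u,u)$, so it equals $\eee^{-l/G(u,u)}$. After normalising and rescaling $l$, we obtain a L\'evy process $S$ with
\begin{equation}
\label{eq:loop}
E\eee^{\la\eta,S_l\ra}=\exp\Big[l\Big(1-\frac{G_\xi(u,u)}{G_{\xi+\eta}(u,u)}\Big)\Big],\qquad\alpha(\eta)<1.
\end{equation}
A loop vector is $S$ evaluated at an independent standard exponential time. Its generating function is $G_{\xi+\eta}(u,u)/G_\xi(u,u)$.

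\emph{Reset vectors.} By \eqref{eq:FK} there are i.i.d.\ vectors $\zeta_i$ with $E\eee^{\la\eta,\zeta_i\ra}=g_{\xi+\eta}/g$, where $g=g_\xi$. A reset vector is $\zeta_1+\dots+\zeta_\nu$, where $\nu$ is independent of the $\zeta_i$ and $P(\nu=j)=(1-g)g^j$, $j\ge0$. Its generating function is $(1-g)/(1-g_{\xi+\eta})$ if $g_{\xi+\eta}<1$, and is infinite otherwise. We write $n=E\nu=g/(1-g)$.

\begin{lemma}
\label{lem:dec}
There are finite measures $\mu_\omega$ with $\int\eee^{\la\xi,v\ra}\mu_\omega(\ddd v)=Z_\omega(\xi)$ for all $\xi\in\R^2$, and
\begin{equation}
\label{eq:dec}
\PP(F_t\in\ddd u)\,\ddd t=\int\mu_\omega(\ddd u,\ddd t)\,\ddd\omega.
\end{equation}
For $\xi\in D_{ab}$, the tilted measure $\eee^{\la\xi,v\ra}\mu_\omega(\ddd v)/Z_\omega(\xi)$ is the law of a sum $Y$ of independent vectors: the crossing vector, at most three loop vectors, and two or three reset vectors.
\end{lemma}

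\begin{proof}
Insert $h_a(y)=G(y,y)/(2w(a,y))$ and $h_b(z)=G(z,z)/(2w(z,b))$ into \eqref{eq:Z}. Then $Z_\omega(\xi+\eta)/Z_\omega(\xi)$ is a product of the generating functions above. This defines $\mu_\omega$ and identifies its tilts.

Constancy of Wronskians gives
\[
\partial_bG(y,z)=2h_b(y)h_b(z),\qquad-\partial_aG(y,z)=2h_a(y)h_a(z),\qquad-\partial_ah_b(z)=\frac{h_a(z)}{w(a,b)}.
\]
Using also $h_a(0)h_b(0)=G(0,0)/(2w(a,b))$, we find that the integral of $Z_\omega$ over $(y,z)$ is
\[
\frac{-\partial_a\partial_bg}{(1-g)^2}+\frac{2(-\partial_ag)(\partial_bg)}{(1-g)^3}=-\partial_a\partial_b\,\frac g{1-g}.
\]
Since $g$ vanishes when $a=0$ or $b=0$, the integral of $Z_\omega(\xi)$ over $\{a>a_0,\,b<b_0\}$ is the value of $g/(1-g)$ at $(a_0,b_0)$, for $\xi\in D_{a_0b_0}$. Summing over the number of resets as in \cite{MST}, we see that this value is
\[
\int_0^\infty\eee^{-st}\,\EE\big[\eee^{kF_t};\ W^r_u\in(a_0,b_0)\ \forall\,u\le t\big]\,\ddd t.
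\]
Now use uniqueness of Laplace transforms and let $(a_0,b_0)\uparrow\R$.
\end{proof}

\subsection{Bounds on the optimal tilt}

We first record when an optimal tilt exists.

\begin{lemma}
\label{lem:exist}
Let $\mu\ne0$ be a finite measure on $\R^2$ that charges no line, and suppose that the set on which its Laplace transform $Z$ is finite is open. Let $K\neq\emptyset$ be closed and convex, and put $m(\xi)=\inf_{v\in K}\la\xi,v\ra$. Then one of the following holds.
\begin{itemize}
\item[(1)] The infimum of $\eee^{-m}Z$ is attained at some $\xi$, and the mean $\bar v$ of the tilted measure satisfies $\bar v\in K$ and $\la\xi,\bar v\ra=m(\xi)$.
\item[(2)] The infimum is zero, and $K$ misses the interior of the convex hull of the support of $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\eee^{-m}Z$ is lower semicontinuous. If it has a bounded minimising sequence, then it has a minimiser $\xi$. The mean $\bar v$ is then a supergradient of $m$ at $\xi$, which is (1).

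Otherwise a minimising sequence escapes to infinity in some direction $e$. Fatou's lemma and the upper semicontinuity of $m$ give $\la e,v\ra\le m(e)$ for $\mu$-a.e.\ $v$, so a line separates $K$ from the support. Since lines are null, the inequality is strict a.e. Hence $\eee^{-m(le)}Z(le)\to0$ as $l\to\infty$.
\end{proof}

Fix $T\ge1$ and $\cA$. Put $\xi_0=(0,1/T)$ and $\rho^0_\omega=\eee Z_\omega(\xi_0)$, so that $\rho_\omega\le\rho_\omega^0$. We have
\begin{equation}
\label{eq:apriori}
\int\rho^0_\omega\,\ddd\omega=\eee T,\qquad
\int_{L>2l}\rho^0_\omega\,\ddd\omega\le CT^2\eee^{-l},\qquad
\rho_\omega\le C\eee^{-1/L^2}\rho^0_\omega.
\end{equation}
The first two relations follow from the proof of Lemma~\ref{lem:dec}. Indeed, on average $1+t$ periods start by time $t$, and each leaves $(-l,l)$ with probability at most $2\eee^{-l}$. For the third we may assume $L\le1$, and we test \eqref{eq:R} with $\xi=(0,-L^{-2})$. At this point $g\le L^2(1/\cos(2^{-1/2})-1)<\frac12$. Moreover, $c\le\Delta\le C$ on all subintervals, both at $\xi$ and at $\xi_0$. Hence $Z_\omega(\xi)\le CZ_\omega(\xi_0)$.

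For the rest of this section suppose that $\rho_\omega>0$, and let $\xi=(k,s)$ be the minimiser in \eqref{eq:R}. It exists by Lemma~\ref{lem:exist} with $K=\cA\times\{T\}$, and
\begin{equation}
\label{eq:mean}
EY=(\bar x,T),\qquad\bar x\in\cA,\qquad\rho_\omega=\eee^{-\la\xi,EY\ra}Z_\omega(\xi).
\end{equation}
Put $J=\log(\rho^0_\omega/\rho_\omega)\ge0$. Let $\lambda=\lambda_\xi$ be the lowest Dirichlet eigenvalue of $-\frac12\partial^2+V$ on $(a,b)$.

\begin{lemma}
\label{lem:bounds}
At the optimal tilt,
\[
\|\xi-\xi_0\|\le2J+1,\qquad\sup G\le2J+2,\qquad\lambda\le C(1+J)^5,\qquad n\le C(T+J)^2.
\]
\end{lemma}

\begin{proof}
Since $-u-\log(1-u)\ge u^2/(2+2|u|)$ for $u<1$, every $\eta$ satisfies
\begin{equation}
\label{eq:breg}
\log E\eee^{\la\eta,X-EX\ra}\ge\frac{\|\eta\|^2}{2(1+\|\eta\|)}\ge\frac{\|\eta\|-1}2.
\end{equation}
Now take $\eta=\xi_0-\xi$. By \eqref{eq:mean}, $J=\log E\eee^{\la\eta,Y-EY\ra}$. This is a sum of non-negative terms, one for each independent part of $Y$, so \eqref{eq:breg} gives the first bound.

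It follows that $\cE_{\xi_0}\le(2J+2)\cE_\xi$. The second bound is then a consequence of
\begin{equation}
\label{eq:Gvar}
G(u,u)=\sup_\varphi\frac{|\varphi(u)|^2}{\cE_\xi(\varphi)},\qquad G(u,u')^2\le G(u,u)G(u',u'),
\end{equation}
because $G_{\xi_0}\le1$.

On the span of the first $j$ sine modes, $\cE_{\xi_0}(\varphi)\le(2+\pi^2j^2/(2L^2))\|\varphi\|_2^2$. If $\lambda\ge4+\pi^2j^2/L^2$, then $\cE_\xi-\cE_{\xi_0}\ge\frac12\cE_\xi$ on this span. In that case $j$ eigenvalues of $A_\eta$ are at least $\frac12$, so $j\le4(2J+1)^2$. Since $L^{-2}\le J+C$ by \eqref{eq:apriori}, the third bound follows.

Finally, keep only the term of $J$ that belongs to one reset vector. Jensen's inequality gives $\la\eta,E\zeta_1\ra\le\log(g_{\xi_0}/g)$, and $g_{\xi_0}\le T/(T+1)$. Hence
\[
J\ge\log(1-g)+n\log\frac g{g_{\xi_0}}\ge-\log(1+n)-1+\frac n{2T}.
\]
As $\log(1+n)\le\sqrt n$, this gives the last bound.
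\end{proof}

\subsection{Mass near the mean}

Let $|v|=\sup\{\la\eta,v\ra\colon\|\eta\|\le1\}$. Let $\Sigma$ be the covariance matrix of $X$, and let $\vol=(\det\Sigma)^{-1/2}\ddd u\,\ddd t$ be the area measure of the norm $|\cdot|$. Put $M=2+T+L+J$.

\begin{lemma}
\label{lem:local}
The law of $Y$ dominates $M^{-C}\vol$ on the set $\{v\colon|v-EY|\le\frac14\}$.
\end{lemma}

\begin{proof}
We show that the crossing vector can compensate for the fluctuations of all other parts. For $\Lambda,\epsilon\ge0$ define
\[
\cC(\Lambda,\epsilon)=\{v\colon\la\eta,v\ra\le\Lambda\alpha(\eta)+\epsilon\|\eta\|\ \ \forall\,\eta\}.
\]
These sets are convex, contain $0$, and satisfy $\cC(\Lambda,\epsilon)+\cC(\Lambda',\epsilon')\subset\cC(\Lambda+\Lambda',\epsilon+\epsilon')$. Fix $\epsilon=1/100$. If $\alpha(\eta)\le\frac12$, then $\cE_{\xi+\eta}\ge\frac12\cE_\xi$. By \eqref{eq:Gvar} and Lemma~\ref{lem:bounds}, such $\eta$ satisfy
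\begin{equation}
\label{eq:half}
G_{\xi+\eta}(u,u)\le2G_\xi(u,u),\qquad g_{\xi+\eta}\le4L(J+1)\le M^C.
\end{equation}

\emph{Step 1: the law of $X$ dominates $\eee^{-C(1+\Lambda)}\vol$ on $EX+\cC(\Lambda,\frac12)$.}

Let $v\in\cC(\Lambda,\frac12)$. The generating function of $X$ is finite only when $\alpha(\eta)<1$, so \eqref{eq:breg} gives
\[
H:=\sup_\eta\big\{\la\eta,v\ra-\log E\eee^{\la\eta,X-EX\ra}\big\}\le\Lambda+\tfrac12.
\]
By Lemma~\ref{lem:exist}, the supremum is attained at some $\eta$. The law of $X$ tilted by $\eta$ is that of the crossing vector with parameter $\xi+\eta$, and its mean is $EX+v$. With $\beta=1/(1-\alpha(\eta))$ we have
\[
H=\sum_j\Big[\frac{\alpha_j(\eta)}{1-\alpha_j(\eta)}+\log(1-\alpha_j(\eta))\Big]\ge\beta-1-\log\beta,
\]
whence $\beta\le2H+2$. Tilting replaces $A_{\eta'}$ by $(1-A_\eta)^{-1/2}A_{\eta'}(1-A_\eta)^{-1/2}$, so the tilted covariance is at most $\beta^2\Sigma$. By Lemma~\ref{lem:gauss} in the appendix, the tilted law dominates $c\beta^{-2}\vol$ near $EX+v$. Undoing the tilt, we see that the law of $X$ dominates $c\beta^{-2}\eee^{-H}\vol$ on a neighbourhood of $EX+v$. Countably many such neighbourhoods cover the set.

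\emph{Step 2: a loop vector $U$ satisfies $P(EU-U\in\cC(1,\epsilon))\ge c$.}

By \eqref{eq:loop} and \eqref{eq:half}, $E\eee^{\la\eta,S_l\ra}\le\eee^{l/2}$ whenever $\alpha(\eta)\le\frac12$. Jensen's inequality and homogeneity in $\eta$ give $EU=ES_1\in\cC(1,0)$. Applying the same bound to $\pm\eta$ with $\|\eta\|=\frac12$, we get $E|S_l|^2\le Cl$ for $l\le1$. Hence $P(|U|\le\epsilon)\ge c$.

\emph{Step 3: a reset vector $U$ satisfies $P(EU-U\in\cC(C\log M,7\epsilon))\ge M^{-C}$.}

Suppose first that $g\le\frac12$. For $\alpha(\eta)\le\frac12$, Jensen's inequality and \eqref{eq:half} give $\la\eta,EU\ra\le2g\log(M^C/g)\le C\log M$. Thus $EU\in\cC(C\log M,0)$, and $P(U=0)\ge\frac12$.

Now let $g>\frac12$. By \eqref{eq:half} and Markov's inequality,
\[
P\big(\la\eta,\zeta_1\ra>\Lambda\alpha(\eta)\big)\le M^C\eee^{-\Lambda/2}\qquad\forall\,\eta,\ \forall\,\Lambda\ge1.
\]
In particular, $P(|\zeta_1|>2\Lambda)\le M^C\eee^{-\Lambda/2}$ and $E|\zeta_1|^2\le M^C$. When $|\zeta_1|\le2\Lambda$, the function $\eta\mapsto\la\eta,\zeta_1\ra-\Lambda\alpha(\eta)$ is $3\Lambda$-Lipschitz. A union bound over a net of the unit circle with mesh $\epsilon/(3\Lambda)$ therefore yields
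\[
P\big(\zeta_1\notin\cC(\Lambda,\epsilon)\big)\le\Lambda M^C\eee^{-\Lambda/2}.
\]
Recall that $n\le M^C$. Using Chebyshev's inequality, we can first choose an integer $m$ with $n\le m\le M^C$, and then $\Lambda\le C\log M$, such that with probability at least $\frac12$
\begin{equation}
\label{eq:good}
\Big|EU-\frac nm\sum_{i=1}^m\zeta_i\Big|\le\epsilon,\qquad\zeta_1,\dots,\zeta_m\in\cC(\Lambda,\epsilon).
\end{equation}

We use the following theorem of Stromquist and Woodall \cite{SW}: given $d$ non-atomic probability measures on an interval and $p\in[0,1]$, there is a union of at most $d$ intervals that has mass $p$ under each of them. Apply it on $[0,m]$ to the measures with densities proportional to $1$ and to the two coordinates of $u\mapsto\zeta_{\lceil u\rceil}$, each made positive by adding a constant. We obtain a union $Q$ of at most three intervals, of total length $n$, with
\[
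\int_Q\zeta_{\lceil u\rceil}\,\ddd u=\frac nm\sum_{i=1}^m\zeta_i.
\]
Let $\mathcal I=\{i\colon(i-1,i)\subset Q\}$. Then $\#\mathcal I\le n$, and at most six other cells contribute to the integral. On the event \eqref{eq:good} we thus have
\[
EU-\sum_{i\in\mathcal I}\zeta_i\in\cC(6\Lambda,7\epsilon).
\]
There are at most $(m+1)^6$ possible sets $\mathcal I$. Hence this inclusion has probability at least $M^{-C}$ for some deterministic set, of size $j\le n$ say, and so also for $\{1,\dots,j\}$. It remains to note that $P(\nu=j)\ge(1-g)g^n\ge1/(\eee(1+n))$.

\emph{Step 4.} Put $U=Y-X$. By Steps 2--3 and independence, $EU-U\in\cC(C\log M,\frac14)$ with probability at least $M^{-C}$. On this event, $|v-EY|\le\frac14$ implies $v-U\in EX+\cC(C\log M,\frac12)$. Condition on $U$ and apply Step 1.
\end{proof}

\section{Proofs of the two theorems}
\label{sec:proofs}

\subsection{General integrands}

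\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA^\epsilon$ be the closed $\epsilon$-neighbourhood of $\cA$. The integrand of $R_t(\cA^\epsilon)$ is an infimum of continuous functions of $(t,\epsilon)$, and it is bounded by $\eee^{t/T}Z_\omega(\xi_0)$. Hence $R_t(\cA^\epsilon)$ is upper semicontinuous in $(t,\epsilon)$.

We first reduce to the case \eqref{eq:nondeg}. The function $f_\epsilon=f+\epsilon\tanh$ satisfies \eqref{eq:nondeg} for all but at most one $\epsilon$. The factors $1/w$, $G$ and $1/(1-g)$ of $Z_\omega$ are non-increasing in $V$. Shifting $s$ by $\epsilon|k|$ therefore gives, with the integrand as a superscript,
\[
R^f_T(\cA)\le R^{f_\epsilon}_T(\cA^{\epsilon T})\le R^f_T(\cA^{2\epsilon T}).
\]
The same inequalities hold for the probabilities. Letting $\epsilon\downarrow0$, we see that it suffices to prove the theorem under \eqref{eq:nondeg}.

Write $R=R_T(\cA)$. If $R>0$, then \eqref{eq:apriori} and $\rho_\omega=\eee^{-J}\rho^0_\omega$ give, for $C$ large,
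\begin{equation}
\label{eq:cut}
\int_{\{J\vee L>CN\}}(1+J)^5\rho_\omega\,\ddd\omega\le\tfrac12R.
\end{equation}
Here and below $(1+J)^5\rho_\omega$ is read as $0$ when $\rho_\omega=0$.

\emph{Upper bound.} Under any tilt $\xi\in D_{ab}$, the time coordinate of $Y$ has an independent exponential summand of rate $\lambda_\xi$. Its density is thus at most $\lambda_\xi$, and
\[
\mu_\omega(\cA\times\ddd t)\le\lambda_\xi\,\eee^{st-m_\cA(k)}Z_\omega(\xi)\,\ddd t.
\]
By continuity, the infimum over $\xi$ may be taken along a countable set, so we can optimise separately for each $t$. For $t\ge1$, Lemma~\ref{lem:bounds} with $t$ in place of $T$ yields
\begin{equation}
\label{eq:timedens}
\mu_\omega(\cA^\circ\times\ddd t)\le C(1+J)^5\rho_\omega\,\ddd t,
\end{equation}
where $\cA^\circ$ is the interior of $\cA$. To see that the times with $\rho_\omega=0$ carry no mass, consider the times $t$ at which $\cA\times\{t\}$ meets the interior of the convex hull of the support of $\mu_\omega$. They form an interval, on which $\rho_\omega>0$ by Lemma~\ref{lem:exist}. Outside the closure of this interval, $\cA^\circ\times\{t\}$ misses the support.

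Integrate \eqref{eq:timedens} over $\omega$ and use \eqref{eq:dec} and \eqref{eq:cut}. For a.e.\ $t\ge1$ we get
\[
\PP(F_t\in\cA^\circ)\le C\big(5+t+|\log R_t(\cA)|\big)^5R_t(\cA).
\]
The right-hand side is continuous and increasing as a function of $R_t(\cA)\ge0$. Apply the bound to $\cA^\epsilon$, let $t\downarrow T$ along admissible times, and then let $\epsilon\downarrow0$. Continuity of $t\mapsto F_t$ and upper semicontinuity of $R$ give the upper bound, including the case $R=0$.

\emph{Lower bound.} Since $\cA$ is closed, continuity of $t\mapsto F_t$ and Fatou's lemma give
\begin{equation}
\label{eq:fatou}
\PP(F_T\in\cA)\ge\int\liminf_{\epsilon\downarrow0}\epsilon^{-1}\mu_\omega\big(\cA\times[T,T+\epsilon]\big)\,\ddd\omega.
\end{equation}
Fix $\omega$ with $\rho_\omega>0$ and take the optimal tilt. Put $d=\min_{s'}\|(1,s')\|$, so that $|(d,0)|=1$ and $\det\Sigma=d^2\Sigma_{22}$. The time coordinate of $X$ is a sum of independent exponentials with total mean at most $T$, so $\Sigma_{22}\le T^2$. Lemma~\ref{lem:bounds} and Minkowski's inequality give
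\[
|k|d\le\|\xi-\xi_0\|\le2J+1,\qquad d\le\|(1,0)\|\le C(1+J)\|f\|_{L^1(a,b)}.
\]
By Lemma~\ref{lem:local} and \eqref{eq:mean}, on the set $|(u-\bar x,t-T)|\le\frac14$ we have
\[
\mu_\omega(\ddd u,\ddd t)\ge M^{-C}\rho_\omega\,\eee^{-k(u-\bar x)+s(t-T)}\,\frac{\ddd u\,\ddd t}{Td}.
\]
The interval $\cA$ contains a subinterval with endpoint $\bar x$ and length $\min\{|\cA|/2,d/(8J+8)\}$. The integrand in \eqref{eq:fatou} is therefore at least
\[
M^{-C}\rho_\omega\min\{1,|\cA|/\|f\|_{L^1(a,b)}\}.
\]
Integrate over $\{J\vee L\le CN\}$ and use \eqref{eq:cut}.
\end{proof}

\subsection{Integrands of polynomial growth}

We need two standard facts. First, if $\cE_\xi$ is positive definite and $2V\le K^2$ on $(a,b)$, then Sturm comparison gives $\partial_z\log w(y,z)\le K\coth(K(z-y))\le K+1/(z-y)$, and likewise in $y$. Thus
\begin{equation}
\label{eq:ricc}
\partial_z\log\Delta(y,z)\le K,\qquad-\partial_y\log\Delta(y,z)\le K,\qquad\log\Delta(y,z)\le K(z-y)
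\end{equation}
for $a\le y<z\le b$. Second, infimum and supremum may be exchanged for a real convex--concave function on a product of convex sets, provided one set is compact and the function is continuous in that variable \cite{Fan}. Note also that $\log\Delta(a,b)$ is concave in $\xi$, since $1/\Delta(a,b)$ is a Laplace transform.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Constants may now depend on $\gamma$.

(1) Outside an event of probability $\eee^{-I}$ we have $\sup_{t\le T}|W_t|\le CN$, and hence $|F_T|\le N^C$. By a union bound and Theorem~\ref{thm:main}, it suffices to show that $R_T(\cA)\le N^C\eee^{-I}$ for each closed interval $\cA\subset[-N^C,N^C]$ of length $\delta/2$ that meets $\cB$. By \eqref{eq:apriori}, we need only consider skeletons with $1/N\le L\le CN$. These form a set of measure at most $N^C$.

Put $\Phi(\xi)=m_\cA(k)-sT+\log\Delta(a,b)$. Since $I_T^{ab}\ge I$ on $\cA^{\delta/2}$, the minimax theorem provides $\xi_1=(k_1,s_1)\in D_{ab}$ with $\Phi(\xi_1)-\delta|k_1|/2\ge I-1$. The concave function $\Phi-\delta|k|/2$ is non-negative at $0$, so it is at least $-1$ on the segment $[0,\xi_1]$. If $\delta|k_1|/2>I$, replace $\xi_1$ by the point of this segment at which $\delta|k|/2=I$. In either case,
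\[
\Phi(\xi_1)\ge I-1,\qquad|k_1|\le2N.
\]
Together with \eqref{eq:ricc}, this forces $s_1\le N^C$. Positivity of $\cE_{\xi_1}$ forces $s_1\ge-N^C$.

Now take $\xi=(1-N^{-1})\xi_1+N^{-1}(0,1)$. Then $\Phi(\xi)\ge I-2$ by concavity, $g\le2^{-1/N}$ by H\"older's inequality, and $G\le N$ by \eqref{eq:Gvar}. With $\ell(u)=(u-a)/L$ we have $h_b=\ell-G(V\ell)$. As $|V|\le N^C$, this gives $h_b\le N^C$, and similarly $h_a\le N^C$. Hence $Z_\omega(\xi)\le N^C/\Delta(a,b)$ and $\rho_\omega\le N^C\eee^{-I}$.

(2)--(3) Take $\cA=[x-\delta,x+\delta]$ in case (2) and $\cA=\{x\}$ in case (3). In both cases there are $a_1<0<b_1$ such that
\begin{equation}
\label{eq:hyp}
m_\cA(k)-sT+\log\Delta(a_1,b_1)\le I+1-\delta|k|\qquad\forall\,\xi\in D_{a_1b_1}.
\end{equation}
The choice $\xi=0$ shows that $b_1-a_1\le CN$. The choice $s=|k|\|f\|_{L^\infty(a_1,b_1)}$ with $k\to\pm\infty$ shows that $|x|\le N^C$.

Consider the box $\{|k|\le N^p,\ s\le N^q\}$ and put $K=2N^{q/2}$. If $q-p$ is large enough, then $2V\le K^2$ on $[a_1-1,b_1+1]$ for all $\xi$ in the box. Consider the skeletons with
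\[
a_1-a,\ b-b_1\in[1/K,2/K],\qquad y-a,\ b-z\in(0,1/K).
\]
They form a set of measure $K^{-4}$. For $\xi\in D_{ab}$ in the box, \eqref{eq:ricc} gives $\Delta(a,b)\le C\Delta(a_1,b_1)$, $h_a(y)\ge c$, $h_b(z)\ge c$, and
\[
\frac2{G(0,0)}=\partial_u\log\frac{w(a,u)}{w(u,b)}\Big|_{u=0}\le4K.
\]
Hence $Z_\omega(\xi)\ge c/(KN\Delta(a_1,b_1))$. By \eqref{eq:hyp} and \eqref{eq:ricc}, the concave function $\Phi_\omega(\xi)=m_\cA(k)-sT-\log Z_\omega(\xi)$ then satisfies
\[
\Phi_\omega(\xi)\le I+1-\delta|k|+\log(CKN),\qquad\Phi_\omega(\xi)\le N^{p+C}-sT+CKN
\]
in the box. On the other hand, $\Phi_\omega(0,1)\ge-T-C$. Choose first $q-p$ and then $p$ large, depending only on $\gamma$. Then $\Phi_\omega<\Phi_\omega(0,1)$ on the boundary of the box, and by concavity also outside it. Consequently $\rho_\omega\ge N^{-C}\eee^{-I}$, and so $R_T(\cA)\ge N^{-C}\eee^{-I}$.

Finally, $R_T$ is increasing in the interval and bounded by $\eee T$. The claims follow from Theorem~\ref{thm:main}, applied to $\cA$ in case (2) and to $[x-h,x+h]$ in case (3).
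\end{proof}

\section{Area and absolute area}
\label{sec:area}

We now take $f(y)=y$ or $f(y)=|y|$. The asymptotic mean and variance per unit time were computed in \cite{HMMT}:
\begin{equation}
(\phi^*,\sigma^2)=\Big(0,\frac2{r^2}\Big)\ \text{ for }f(y)=y,\qquad
(\phi^*,\sigma^2)=\Big(\frac1{\sqrt{2r}},\frac3{4r^2}\Big)\ \text{ for }f(y)=|y|.
\end{equation}
Define
\begin{equation}
\label{eq:Theta}
\Theta_T(x)=\min_{0\le t\le T}\Big\{rt+\frac{(x-\phi^*(T-t))^2}{2[\sigma^2(T-t)+t^3/3]}\Big\}.
\end{equation}
The variable $t$ is the length of one exceptionally long reset period.

\begin{theorem}
\label{thm:area}
For every $r>0$ there are $C$ and $T_0$ such that the following holds for both functionals. For $T\ge T_0$, the law of $F_T$ has a density $p_T$ such that, for all $x\ge\phi^*T$,
\begin{equation}
\big|\log p_T(x)+\Theta_T(x)\big|+\big|\log\PP_r(F_T\ge x)+\Theta_T(x)\big|\le C\log(T+x).
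\end{equation}
In particular, for every fixed $\phi>\phi^*$,
\begin{equation}
\label{eq:sqrt}
\log p_T(\phi T)=-\frac2{\sqrt3}\,(2r)^{3/4}\sqrt{(\phi-\phi^*)T}+O(\log T),\qquad T\to\infty.
\end{equation}
\end{theorem}

Thus the flat branch of $\chi_r$ hides an LDP for the density with speed $\sqrt T$. At $x=\phi^*T+uT^{2/3}$ we have
\[
T^{-1/3}\Theta_T(x)\to\min_{t\ge0}\Big\{rt+\frac{u^2}{2(\sigma^2+t^3/3)}\Big\}.
\]
For the area, this is the rate function with a first-order transition predicted in \cite{SM}.

In the proofs $r=1$ and $T$ is large. Under $\PP_0$, $F_\tau$ has the law of $\tau^{3/2}F_1$. The first two moments of $F_1$ are $0$ and $\frac13$ for the area, and $4/(3\sqrt{2\pi})$ and $\frac38$ for the absolute area \cite{Takacs}. Hence
\begin{equation}
\label{eq:mom}
\EE_0F_\tau=\phi^*,\qquad\EE_0F_\tau^2=\sigma^2+3(\phi^*)^2,\qquad\EE_0(F_\tau-\phi^*\tau)^2=\sigma^2.
\end{equation}
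Abbreviate $\Theta=\Theta_T(x)$ and $x'=x-\phi^*T$, and put
\[
v_t=\sigma^2(T-t)+\tfrac13t^3,\qquad k_t=\frac{x'+\phi^*t}{v_t},\qquad\theta(t)=t+\tfrac12k_t^2v_t.
\]
Then $\Theta=\min\theta$ and $v_t\ge c(T+t^3)$. If $\phi^*T\le x\le2T^2$, then
\[
\Theta\le\theta\big(\sqrt{x'/2}\,\big)\le C(1+\sqrt{x'})\le C(1+\sqrt{k_tv_t})\qquad\forall\,t\in[0,T].
\]
Since $k_t^2v_t\le2\theta(t)$, it follows that in this range, for each $C'$ there is a $C''$ such that
\begin{equation}
\label{eq:cubic}
\theta(t)\le C'\Theta\quad\Longrightarrow\quad k_t^3v_t\le C''.
\end{equation}

To prove the theorem we need two lemmas.

\begin{lemma}
\label{lem:Ilow}
If $x\ge\phi^*T$, then $I_T\ge\Theta_T(x)-C\log(T+x)$ on $[x,\infty)$. If $x\ge2T^2$, then $\Theta=\theta(T)$.
\end{lemma}

\begin{proof}
\emph{Step 1: admissible tilts.} For $k\ge0$ consider the convex function
\[
s(k)=\phi^*k+\tfrac12\sigma^2k^2+C_1\frac{k^3}{1+k}.
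\]
We claim that, for $C_1$ large, $\xi\in D_{ab}$ whenever $k\ge0$, $s\ge s(k)$ and $V\ge0$ on $(a,b)$. This is clear for $k=0$. For $k>0$, \eqref{eq:FK} and Brownian scaling give
\[
g\le\frac{\Gamma(k(1+s)^{-3/2})}{1+s},\qquad
\Gamma(\kappa)=\EE_0\big[\eee^{\kappa F_\tau};\ \kappa f(W_t)\le1\ \forall\,t\le\tau\big].
\]
Let $H$ be the first time at which $\kappa f(W)=\frac12$. On $\{H>\tau\}$ we have $\kappa F_\tau\le\tau/2$. By the strong Markov property, the event $\{H\le\tau\}$ contributes at most
\[
\EE_0[\eee^{-H/2}]\,(1+\kappa^{-2})\le2\eee^{-1/(2\kappa)}(1+\kappa^{-2})\le C\min\{1,\kappa^3\}
\]
to $\Gamma(\kappa)$. Here $1$ bounds the discounted time spent in $\{f<0\}$ after $H$, and $\kappa^{-2}$ bounds the mean time spent in $\{f\ge0\}$ before $\kappa f(W)$ reaches $1$. Taylor's formula on $\{H>\tau\}$ now gives
\[
\Gamma(\kappa)\le\min\big\{C,\ 1+\kappa\,\EE_0F_\tau+\tfrac12\kappa^2\,\EE_0F_\tau^2+C\kappa^3\big\}.
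\]
The resulting bound on $g$ is decreasing in $s$. By \eqref{eq:mom}, it equals $1+O(k^3)$ at $s=\phi^*k+\frac12\sigma^2k^2$, where its derivative in $s$ is $-1+O(k)$. This proves the claim for $k$ below some $k_0>0$. For $k\ge k_0$, use $\Gamma\le C$ and increase $C_1$.

\emph{Step 2: the crossing term.} Fix $a<0<b$. For the absolute area we may assume $|a|\le b$ by symmetry. For $k\ge0$, the condition $V\ge0$ on $[0,b]$ then implies $V\ge0$ on $(a,b)$ in both cases. We may also assume $b\le\Theta+C$, since otherwise $\xi=0$ gives $I^{ab}_T\ge\Theta$.

Let $k\ge0$ and $V\ge0$, and put $\beta=\sqrt{2V}$. As $\beta$ is non-increasing on $[0,b]$, the function $Q(y)=\beta(y)w(y,b)-\partial_yw(y,b)$ satisfies $Q'\le-\beta Q$ and $Q(b)=1$. By \eqref{eq:ricc}, $Q(0)\le(1+2b\beta(0))\Delta(0,b)$. Convexity of $w(\cdot,b)$ gives $\Delta(a,b)\ge\Delta(0,b)$. Hence
\begin{equation}
\label{eq:wkb}
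\log\Delta(a,b)\ge\int_0^b\sqrt{2V}-\log\big(1+2b\sqrt{2+2s}\,\big).
\end{equation}

\emph{Step 3: duality.} Let $s_*=(T+x)^{C_2}$ with $C_2$ large, and let $\mathcal S=\{k\ge0,\ s(k)\le s\le s_*\}$, a compact convex set. The infimum of $\int_0^b(V\ell+1/(2\ell))$ over positive continuous functions $\ell$ equals $\int_0^b\sqrt{2V}$ if $V\ge0$ on $[0,b]$, and $-\infty$ otherwise. With $t=\int_0^b\ell$ and $\bar\ell(y)=\int_y^b\ell$, the Cauchy--Schwarz inequality gives
\[
\Big(\int_0^by\,\ell(y)\,\ddd y\Big)^2=\Big(\int_0^b\bar\ell\Big)^2\le\int_0^b\bar\ell^{\,2}\ell\int_0^b\frac1\ell=\frac{t^3}3\int_0^b\frac1\ell.
\]
Consequently,
\[
kx-sT+\int_0^b\Big(V\ell+\frac1{2\ell}\Big)\ge\cM(t;k,s):=t+kx-s(T-t)-\tfrac16k^2t^3.
\]
Combine the minimax theorem with Step 1 and \eqref{eq:wkb}. Since only $k\ge0$ is used, we obtain on all of $[x,\infty)$ the bound
\[
I^{ab}_T\ge\inf_{t>0}\max_{\mathcal S}\cM(t;\cdot)-C\log(T+x).
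\]
It remains to show that $\max_{\mathcal S}\cM(t;\cdot)\ge\Theta-C$ for each $t$.

If $t\ge\Theta$, take $\xi=0$. Otherwise, note that for $k=3x/T^3$,
\begin{equation}
\label{eq:M1}
\cM(t;k,s)=\theta(T)+(T-t)\big[\tfrac16k^2(T^2+Tt+t^2)-1-s\big].
\end{equation}
If $T\le t<\Theta$, the last term is non-negative for $s=s_*$. If $t<T$ and $x\ge2T^2$, it is non-negative for $s=s(k)$, because $kT\ge6$ and $s(k)\le1+Ck^2$.

For $t\le T$ and every $k\ge0$ we also have
\begin{equation}
\label{eq:M2}
\cM(t;k,s(k))=\theta(t)-\tfrac12v_t(k-k_t)^2-C_1(T-t)\frac{k^3}{1+k}.
\end{equation}
Comparing \eqref{eq:M1} and \eqref{eq:M2} shows that $\Theta=\theta(T)$ when $x\ge2T^2$. Finally, let $t<T$ and $x\le2T^2$. The last term of \eqref{eq:M2} is at most $Cv_t\min\{k^2,k^3\}$ in absolute value. The choice $k=ck_t$ with $c$ small gives $\cM\ge c\,\theta(t)$. If this is less than $\Theta$, then \eqref{eq:cubic} applies, and $k=k_t$ gives $\cM\ge\theta(t)-C$.
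\end{proof}

Given the reset times, the area is Gaussian and the absolute area is a norm of a Gaussian path. Let $\cN$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehrhard} implies that, if $\Pi$ is the distribution function of such a norm, then $\cN^{-1}\circ\Pi$ is concave on $(0,\infty)$. In particular, $p_T$ exists. We prove the bounds on $p_T$ almost everywhere, which is enough to select a version.

\begin{lemma}
\label{lem:bulk}
For every $C_3$ there are $T_1$ and $C$ such that $p_T(x)\ge T^{-C}\exp(-x'^2/(2\sigma^2T))$ whenever $T\ge T_1$ and $|x'|\le C_3T^{2/3}$.
\end{lemma}

\begin{proof}
Take $b=-a=5\log T$. By Theorem~\ref{thm:var}(3) with $\delta=1$, it suffices to prove $I_T^{ab}(x)\le x'^2/(2\sigma^2T)+C\log T$ for $|x'|\le C_3T^{2/3}+1$.

For $|k|\le T^{-1/4}$ put $s_k=\phi^*k+\frac12\sigma^2k^2-C_4|k|^3-1/T$. Insert the inequality $\eee^u\ge1+u+u^2/2+u^3/6$ into the right-hand side of \eqref{eq:FK} at $(k,s_k)$. BM leaves $(a,b)$ before $\tau$ with probability at most $T^{-4}$, so by Cauchy--Schwarz, dropping the restriction costs $O(T^{-2})$. By \eqref{eq:mom}, the expectation is at least
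\[
1+C_4|k|^3+1/T-O(|k|^3+T^{-5/4}),
\]
which exceeds $1$ if first $C_4$ and then $T$ is large. So every $\xi\in D_{ab}$ with $|k|\le T^{-1/4}$ has $s>s_k$.

For such $\xi$, \eqref{eq:ricc} gives $\log\Delta(a,b)\le2b(3+s)$, and therefore
\[
kx-sT+\log\Delta(a,b)\le kx'-\tfrac12\sigma^2Tk^2+C_4T|k|^3+C\log T.
\]
For $|k|\le C_5T^{-1/3}$ this is the required bound. For larger $|k|$, with $C_5$ large, the right-hand side is at most $C\log T-cTk^2$, which is negative at $|k|=T^{-1/4}$. The left-hand side is concave and non-negative at $\xi=0$, so $|k|>T^{-1/4}$ does not contribute to the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Put $\delta=1/(T+x)$. A change of $x$ by $O(\delta)$ changes $\Theta$ by $O(1)$, and $\Theta\le C$ when $x'\le1$.

\emph{Upper bounds.} Lemma~\ref{lem:Ilow} and Theorem~\ref{thm:var}(1) give
\begin{equation}
\label{eq:tailup}
\PP(F_T\ge x)\le(T+x)^C\eee^{-\Theta}.
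\end{equation}
Given the reset times, $j$ in number, the area is a centred Gaussian with variance at least $T^3/(3(j+1)^2)$. Its density is therefore bounded by $C$ and decreasing on $[0,\infty)$. The bound for $p_T$ follows from $\delta p_T(x)\le\PP(F_T\ge x-\delta)$, valid for $x\ge\delta$.

For the absolute area, let $\Pi$ be the conditional distribution function given the resets. Put $H=\cN^{-1}\circ\Pi$ and $\bar\Pi=1-\Pi(x)$. We have $\Pi(x/2)\ge\PP_0(\sup_{t\le T}|W_t|\le\phi^*/4)\ge\eee^{-CT}$. By concavity,
\[
H'(x)\le\frac2x\big(H(x)-H(x/2)\big)\le C\big(H(x)_++\sqrt T\big).
\]
Moreover, $\cN'(H(x))\le C(1+H(x)_+)\bar\Pi$ and $H(x)_+^2\le2\log(1/\bar\Pi)$. The conditional density is thus at most $C\bar\Pi(T+\log(1/\bar\Pi))$, a concave increasing function of $\bar\Pi$. Jensen's inequality and \eqref{eq:tailup} give the bound for $p_T$.

\emph{Lower bounds.} It suffices to treat the density, since we can then integrate over $[x,x+\delta]$. The reset-free density $q_t$ of $F_t$ satisfies
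\begin{equation}
\label{eq:free}
q_t(u)\ge c\,t^{-3/2}\eee^{-3u^2/(2t^3)},\qquad u\ge t^{3/2}.
\end{equation}
For the area this is clear. For the absolute area, scale to $t=1$ and put $H(u)=\cN^{-1}(\PP_0(F_1\le u))$. From $\int_0^1W_t\,\ddd t\le F_1\le\sup_{t\le1}|W_t|$ and concavity we get $H(1)\le H(u)\le\sqrt3u$ and $H'\ge1$. This proves \eqref{eq:free}.

If $x\ge2T^2$, then $p_T(x)\ge\eee^{-T}q_T(x)\ge cT^{-3/2}\eee^{-\theta(T)}$, and $\theta(T)=\Theta$. Let $x\le2T^2$, let $t$ minimise $\theta$, and put $k=k_t$. By \eqref{eq:cubic}, $k\le CT^{-1/3}$. If $t=0$, then Lemma~\ref{lem:bulk} applies directly. If $t>0$, consider
\[
\theta'(t)=1+\phi^*k+\tfrac12\sigma^2k^2-\tfrac12k^2t^2.
\]
This vanishes when $t<T$. When $t=T$ it is non-positive and $kT\le6$. In both cases $\sqrt2\le kt\le C$, and in particular $t\ge cT^{1/3}$.

Decomposing at the last reset gives
\[
p_T(x)\ge\int_0^T\ddd t'\,\eee^{-t'}\int\ddd u\;p_{T-t'}(u)\,q_{t'}(x-u).
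\]
Restrict the integrals to $t'\in[t-T_1-1,t-T_1]$ and $u\in(\phi^*+\sigma^2k)(T-t')+[0,1]$. There $x-u=\frac13kt^3+O(1)$. By Lemma~\ref{lem:bulk}, \eqref{eq:free} and $kt\le C$, the integrand is at least
\[
T^{-C}\exp\big(-t-\tfrac12\sigma^2k^2(T-t)-\tfrac16k^2t^3\big)=T^{-C}\eee^{-\Theta}.
\]

Finally, for $x=\phi T$ every minimiser in \eqref{eq:Theta} is of order $\sqrt T$, because $\Theta=O(\sqrt T)$. Hence $\Theta=\min_{t>0}\{rt+3x'^2/(2t^3)\}+O(1)$, which gives \eqref{eq:sqrt}.
\end{proof}

\section{Conclusion}

The tails of every additive functional of rBM are given, up to a polynomial factor, by a Chernoff bound applied skeleton by skeleton. For integrands of polynomial growth, the single function $I_T$ describes the large deviations at every speed faster than $\log T$. Our method does not identify the polynomial prefactors. It uses both the exponential law of the reset periods and the one-dimensional structure behind \eqref{eq:cross}, and we do not know whether a comparable result holds without them.

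\appendix

\section{Density of the crossing vector near its mean}

The proof below is modelled on the Toeplitz--Hausdorff theorem, by which the joint range of two Hermitian forms on the unit sphere is convex \cite{Hausdorff}. It requires only \eqref{eq:nondeg} and that $\cE_\xi$ is positive definite.

\begin{lemma}
\label{lem:gauss}
There is an absolute constant $c>0$ such that the law of $X$ dominates $c\,\vol$ on the set $\{v\colon|v-EX|<c\}$.
\end{lemma}

\begin{proof}
Use coordinates in which $\Sigma$ is the identity. Write $X=q(\psi,\psi)$, where $\psi=(\psi_1,\psi_2,\psi_3)$ and $q$ is a pair of Hermitian forms.

For a unit vector $e$, the variable $e\cdot(X-EX)$ has the form $\sum_j\alpha_j(E_j-1)$. It has variance $1$ and fourth moment at most $9$, so its positive part has mean at least $\frac16$. By the Paley--Zygmund and Chebyshev inequalities, there is an absolute $c_0\in(0,1)$ such that
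\[
P\big(e\cdot(X-EX)\ge c_0,\ |X-EX|\le1/c_0\big)\ge c_0.
\]
Fix $m=\lceil4\pi/c_0^2\rceil$ and equally spaced unit vectors $e_1,\dots,e_m$, with indices $1,\dots,m$ read cyclically. Let $\psi^0,\dots,\psi^m$ be independent copies of $\psi$, and put $X_j=q(\psi^j,\psi^j)-EX$. We have $E|X_j|^2=E|q(\psi^i,\psi^j)|^2=2$ for $i\ne j$. Hence there are an absolute constant $C_0$ and an event $\Omega$ of probability at least $c_0^m/2$ on which
\[
e_j\cdot X_j\ge c_0,\quad|X_j|\le1/c_0\quad(1\le j\le m),\qquad|X_0|\le C_0,\quad|q(\psi^i,\psi^j)|\le C_0\quad(i\ne j).
\]
For a unit vector $z\in\mathbb C^{m+1}$, put
\[
\Xi(z)=q\Big(\sum_jz_j\psi^j,\sum_jz_j\psi^j\Big)-EX.
\]
For each fixed $z$, $\Xi(z)$ has the law of $X-EX$. On $\Omega$, the map $\Xi$ is Lipschitz with an absolute constant.

Let $\mathbf u_0,\dots,\mathbf u_m$ be the standard basis of $\mathbb C^{m+1}$. Each sign vector $\epsilon\in\{\pm1\}^m$ defines a loop $\gamma_\epsilon$ on the unit sphere as follows. For $j=1,\dots,m$, follow the quarter circle from $\mathbf u_j$ to $\epsilon_j\mathbf u_{j+1}$, and then rotate the phase until $\mathbf u_{j+1}$ is reached. In polar coordinates $(\varrho,\vartheta)$, extend $\gamma_\epsilon$ to a Lipschitz map on the unit disc by
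\[
\Gamma_\epsilon(\varrho,\vartheta)=\cos(\pi\varrho/2)\,\mathbf u_0+\sin(\pi\varrho/2)\,\gamma_\epsilon(\vartheta).
\]
These $2^m$ maps are deterministic and take values in the unit sphere.

On $\Omega$, choose the signs so that $\epsilon_j\,e_j\cdot\mathrm{Re}\,q(\psi^j,\psi^{j+1})\ge0$. Then $e_j\cdot\Xi\ge c_0/2$ along the $j$th quarter circle. During the phase rotation that follows, $\Xi=X_{j+1}$, and $e\cdot X_{j+1}\ge c_0/2$ for every unit vector $e$ between $e_j$ and $e_{j+1}$. Thus $\Xi\circ\gamma_\epsilon$ has inner product at least $c_0/2$ with a unit vector that turns once around the circle. It therefore winds once around every point of the open disc of radius $c_0/2$ about $0$, and the image of $\Xi\circ\Gamma_\epsilon$ contains that disc.

Let $S$ be a Borel subset of this disc. Since $\Xi\circ\Gamma_\epsilon$ is Lipschitz, the preimage of $S$ has area at least $c\,\vol(S)$. Summing over all sign vectors and taking expectations, we obtain
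\[
2^m\pi\,P(X-EX\in S)\ge c\,P(\Omega)\,\vol(S).\qedhere
\]
\end{proof}

\end{document}
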